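# A first-order proof of efficiency for reparametrized least favorable submodels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirose and Lee (*Bernoulli* **18** (2012) 586–605) expressed the efficient score function and the efficient information matrix of a semi-parametric multisample model through the centered scores of a finite-dimensional reparametrized model. We give a shorter proof of their theorem. Subtracting its two main conditions gives one exact identity, and the first derivative of that identity is the required orthogonality. The proof uses no second derivatives, no information identity and no projection theorem.

## 1. Introduction

Scott and Wild [9, 10] fit regression models to response-selective samples by rewriting the profile likelihood in terms of finitely many extra parameters. Efficiency under case-control and two-phase sampling was studied by Breslow, Robins and Wellner [2] and by Breslow, McNeney and Wellner [1]. Lee [6] and Lee and Hirose [7] showed that the Scott–Wild estimator attains the information bound. Hirose and Lee [4, Theorem 3.1] then gave general conditions under which the efficient score and information can be read off from the reparametrized model.

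The only earlier proof of that theorem known to us is the original one. It differentiates a normalization condition and a stationarity condition separately. Each produces a term containing mixed second derivatives of the log-likelihood. The first gives an information identity, which is used to eliminate this term from the second, and a multisample projection theorem finishes the argument.

Our purpose is to shorten this proof. We subtract the two conditions *before* differentiating along the submodel, so the second-order term never appears.

The underlying device is known. It is a finite-difference form of the identity for unbiased estimating functions used by Godambe [3], and it occurs in the analysis of efficient score equations in van der Vaart [12, Section 25.8]. The closest work is Hirose and Liu [5, proof of Theorem 2.1], who apply it to the profile score to obtain asymptotic normality without second derivatives. Here we apply it to the score of the extra parameters, for which stationarity leaves a single term.

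We work with $S$ independent samples. Sample $s$ consists of i.i.d. observations on $\mathcal X_s$ with density $p_s(x;\beta,\eta)$, and makes up a limiting fraction $w_s>0$ of the data, where $\sum_s w_s=1$. The parameter of interest is $\beta\in\Theta_\beta\subset\mathbb R^m$, and the nuisance parameter $\eta$ may be infinite-dimensional. The true value is $(\beta_0,\eta_0)$, with $\beta_0$ interior to $\Theta_\beta$.

Let $p_0(s,x)=p_s(x;\beta_0,\eta_0)$, and let $E_{s,0}$ be the true expectation in sample $s$. For a function $f(s,x)$, write
$$
\int f\,d\nu=\sum_{s=1}^S w_s\int f(s,x)\,dx,\qquad
Ef=\sum_{s=1}^S w_sE_{s,0}f=\int f\,p_0\,d\nu,\qquad
f^c=f-E_{s,0}f .
$$
Thus $f^c$ is $f$ centered within each sample.

Section 1.1 describes a running example, and Section 2 recalls the least favorable submodel. Section 3 states and proves the theorem and returns to the example. Section 4 compares the two proofs. The Appendix concerns differentiation under the integral sign and is not needed for the proof.

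### 1.1. Example: Stratified sampling

Let $(Y,X)$ have density $f(y|x;\theta)g(x)$ with $g$ unknown, and partition the sample space into strata $\mathcal S_1,\dots,\mathcal S_S$. Put
$$
Q_{s|X}(x;\theta)=\int f(y|x;\theta)1_{(y,x)\in\mathcal S_s}\,dy,\qquad
Q_s(\theta,g)=\int Q_{s|X}(x;\theta)g(x)\,dx .
$$
Sampling separately from each stratum gives a multisample model with $(\beta,\eta)=(\theta,g)$ and densities $f(y|x;\theta)g(x)/Q_s(\theta,g)$ on $\mathcal S_s$. Case-control sampling is the case in which the strata are the values of $Y$.

## 2. The least favorable submodel

Scores are regarded as elements of the space of square-integrable functions with mean zero in every sample, with inner product $E(f^Tg)$. The *efficient score function* $\dot\ell^*$ is the score for $\beta$ minus its projection on the closed span of the nuisance scores. The *efficient information matrix* is $I^*=E(\dot\ell^*\dot\ell^{*T})$. From the definition of $\dot\ell^*$ we need only that
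$$
E_{s,0}\,\dot\ell^*=0\qquad(s=1,\dots,S).\tag{2.1}
$$

A differentiable map $\beta\mapsto\hat\eta_\beta$ defines a *least favorable submodel* if
$$
\hat\eta_{\beta_0}=\eta_0
\qquad\text{and}\qquad
\dot\ell^*(s,x)=\frac{\partial}{\partial\beta}\bigg|_{\beta=\beta_0}\log p_s(x;\beta,\hat\eta_\beta).\tag{2.2}
$$
Such a map is often found by maximizing the expected log-likelihood over $\eta$; see Severini and Wong [11] and Newey [8]. As in [4], its existence is a hypothesis of the theorem.

## 3. Main result

A *reparametrized model* consists of functions $p_s^*(x;\beta,q)$ and a map $\beta\mapsto q_\beta\in\mathbb R^k$ such that
$$
p_s(x;\beta,\hat\eta_\beta)=p_s^*(x;\beta,q_\beta)\qquad(\beta\in\Theta_\beta,\ s=1,\dots,S)\tag{3.1}
$$
and, for all $(\beta,q)$ in a neighborhood of $(\beta_0,q_{\beta_0})$,
$$
\sum_{s=1}^S w_s\int p_s^*(x;\beta,q)\,dx=1.\tag{3.2}
$$
We take $p_s^*$ to be continuously differentiable in $(\beta,q)$, whereas [4] asks for two continuous derivatives.

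The scores are the column vectors $\dot\ell_1=(\partial/\partial\beta)\log p_s^*$ and $\dot\ell_2=(\partial/\partial q)\log p_s^*$. They are evaluated at $(\beta_0,q_{\beta_0})$ unless other arguments are shown. Put
$$
\Sigma_{ij}=E(\dot\ell_i^c\dot\ell_j^{cT})=\sum_{s=1}^S w_sE_{s,0}(\dot\ell_i^c\dot\ell_j^{cT})\qquad(i,j=1,2).
$$

We keep the conventions that are implicit in [4]: $p_s^*$ is positive on $\mathcal X_s$, the map $q_\beta$ is differentiable at $\beta_0$, the scores are square integrable, and derivatives may be taken under the integral sign. Remark 3.1 shows that we use the last convention no more than [4] does.

**Theorem 3.1 (Hirose and Lee).** *Suppose that (2.2), (3.1) and (3.2) hold, that*
$$
\frac{\partial}{\partial q}\bigg|_{q=q_\beta}\sum_{s=1}^S w_sE_{s,0}\{\log p_s^*(x;\beta,q)\}=0\qquad(\beta\in\Theta_\beta),\tag{3.3}
$$
*and that $\Sigma_{22}$ is non-singular. Then the efficient score function and the efficient information matrix of the multisample model are*
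$$
\dot\ell^*=\dot\ell_1^c-\Sigma_{12}\Sigma_{22}^{-1}\dot\ell_2^c,\tag{3.4}
$$
$$
I^*=\Sigma_{11}-\Sigma_{12}\Sigma_{22}^{-1}\Sigma_{21}.\tag{3.5}
$$

**Proof.** For $\beta$ near $\beta_0$, let $p_\beta(s,x)=p_s^*(x;\beta,q_\beta)$ and $h_\beta(s,x)=\dot\ell_2(s,x;\beta,q_\beta)$. The $q$-derivative of (3.2) at $q_\beta$ is $\int h_\beta\,p_\beta\,d\nu=0$, and (3.3) is $\int h_\beta\,p_0\,d\nu=0$. Subtracting,
$$
\int h_\beta\,(p_\beta-p_0)\,d\nu=0.\tag{3.6}
$$
By (2.2) and (3.1), the factor $p_\beta-p_0$ vanishes at $\beta_0$ and has derivative $p_0\dot\ell^{*T}$ there, while $h_\beta\to\dot\ell_2$ by continuity. So the derivative of (3.6) at $\beta_0$ is $E(\dot\ell_2\dot\ell^{*T})=0$. By (2.1), this is the same as
$$
E(\dot\ell^*\dot\ell_2^{cT})=0.\tag{3.7}
$$

The chain rule gives $\dot\ell^*=\dot\ell_1+A\dot\ell_2$, where $A^T$ is the Jacobian of $q_\beta$ at $\beta_0$. Centering both sides and using (2.1), we get $\dot\ell^*=\dot\ell_1^c+A\dot\ell_2^c$. Hence (3.7) reads $\Sigma_{12}+A\Sigma_{22}=0$, which gives (3.4). By (3.7) again, $I^*=E(\dot\ell^*\dot\ell_1^{cT})=\Sigma_{11}+A\Sigma_{21}$, which is (3.5). $\square$

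**Remark 3.1.** The proof in [4] moves a derivative under the integral sign four times. It does so for $\partial/\partial q$ in (3.2) and in (3.3), and for $\partial/\partial\beta$ at $\beta_0$ in $\int h_\beta p_\beta\,d\nu$ and in $\int h_\beta p_0\,d\nu$. We use the first two interchanges and the difference of the last two. Our proof therefore applies whenever the original one does.

**Remark 3.2.** The argument also gives a converse. Keep all the assumptions except (3.3). By (3.2), the left side of (3.3) equals
$$
-\int h_\beta(p_\beta-p_0)\,d\nu=-E(\dot\ell_2^c\dot\ell^{*T})(\beta-\beta_0)+o(\|\beta-\beta_0\|).
$$
We showed that (3.7) implies (3.4), and multiplying (3.4) by $\dot\ell_2^{cT}$ and taking expectations gives back (3.7). Hence (3.4) holds if and only if the left side of (3.3) is $o(\|\beta-\beta_0\|)$.

### 3.1. Example: Stratified sampling (continued)

In this example, identity (3.6) has a direct explanation. Let $f_0^*(x)$ be the marginal density of $x$ under $p_0\,d\nu$. With $q=(q_1,\dots,q_{S-1},1)$, the reparametrized model of [4, Section 3.1] is
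$$
p_s^*(y,x;\theta,q)=\frac{f(y|x;\theta)f_0^*(x)}{q_s\,D(x;\theta,q)}\quad\text{on }\mathcal S_s,
\qquad
D(x;\theta,q)=\sum_{j=1}^S\frac{w_jQ_{j|X}(x;\theta)}{q_j}.
$$
For this illustration, we take from [4] that it satisfies (3.1) for a least favorable submodel.

Integrating out $y$ and summing over $s$ with weights $w_s$ leaves $f_0^*(x)$, for every $(\theta,q)$. This gives (3.2), and shows that $p_\theta\,d\nu$ and $p_0\,d\nu$ have the same marginal distribution of $x$. By (3.1), both assign mass $w_s$ to sample $s$, so they also have the same marginal distribution of $s$. Now
$$
\frac{\partial}{\partial q_j}\log p_s^*=\frac{w_jQ_{j|X}(x;\theta)}{q_j^2\,D(x;\theta,q)}-\frac{1_{s=j}}{q_j}
$$
is a bounded function of $x$ plus a function of $s$. It therefore has the same mean under both distributions. This is (3.6), which is equivalent to (3.3) given (3.2). Thus Theorem 3.1 applies when $\Sigma_{22}$ is non-singular.

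## 4. Discussion

The hypotheses of Theorem 3.1 say that the score for $q$ has mean zero under two distributions: the one in the submodel at $\beta$, and the true one. It is therefore exactly orthogonal to $p_\beta/p_0-1$, and in the limit to the efficient score.

This observation replaces the two second-order calculations in [4] and the information identity that connects them. One linear equation for $A$ replaces the projection theorem. The conclusion is unchanged, and the reparametrized model needs only one continuous derivative.

## Appendix A: A sufficient condition for differentiating (3.6)

Directional derivatives of (3.6) suffice for the proof of Theorem 3.1. They can be justified by first-order conditions, using the usual square-root factorization (cf. [12, Section 25.8]).

**Lemma A.1.** *Fix $a\in\mathbb R^m$ and put $\beta=\beta_0+ta$. Suppose that, as $t\to0$,*
$$
v_t=t^{-1}(\sqrt{p_\beta}-\sqrt{p_0})\longrightarrow v=\tfrac12\sqrt{p_0}\,\dot\ell^{*T}a\qquad\text{in }L_2(\nu),
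$$
*and that $\int\|h_\beta\|^2(p_\beta+p_0)\,d\nu$ stays bounded. Then*
$$
t^{-1}\int h_\beta(p_\beta-p_0)\,d\nu\longrightarrow E(\dot\ell_2\dot\ell^{*T})\,a .
$$

**Proof.** The left side is $\int u_tv_t\,d\nu$, where $u_t=h_\beta(\sqrt{p_\beta}+\sqrt{p_0})$. The functions $u_t$ are bounded in $L_2(\nu)$ and converge pointwise to $u=2\dot\ell_2\sqrt{p_0}$, so they converge weakly to $u$. Since $v_t\to v$ in norm, $\int u_tv_t\,d\nu\to\int uv\,d\nu=E(\dot\ell_2\dot\ell^{*T})a$. $\square$

## Appendix B: The convention cannot be omitted

Pointwise smoothness alone does not imply the theorem, so any proof needs some condition for passing to the limit under the integral sign.

Take $S=1$, $\mathcal X_1=[-1,1]$, $|\beta|\le\frac12$, $\beta_0=0$ and $p(x;\beta,\eta)=(1+\beta x)/2$. This density does not involve $\eta$, so $\dot\ell^*=x$. Choose a smooth odd function $\phi$, supported in $1\le|u|\le2$, with $\int u\phi(u)\,du=2/3$. Put $r_0(x)=x$ and $r_\beta(x)=x-\beta^{-2}\phi(x/|\beta|)$ for $\beta\ne0$. Then $r_\beta$ is odd, and $\beta\int_{-1}^1 x\,r_\beta(x)\,dx=0$ for every $\beta$.

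Let $q_\beta=0$ and
$$
p^*(x;\beta,q)=\frac{1+\beta x}{2}+\frac18\sin\{q(1-\beta^2x^2)\,r_\beta(x)\}.
$$
This function is positive. For each $x$ it is smooth in $(\beta,q)$, because $r_\beta(x)=x$ for all sufficiently small $\beta$. Condition (3.1) is clear, and (3.2) holds because the sine term is odd in $x$. For fixed $\beta$, the function $r_\beta$ is bounded, so we may differentiate in $q$ under the integral sign. The left side of (3.3) is then
$$
\frac18\int_{-1}^1(1-\beta x)\,r_\beta(x)\,dx=0 .
$$
However, $\dot\ell_1=x$ and $\dot\ell_2=x/4$. Thus $\Sigma_{22}>0$, and the right side of (3.4) is $0$ rather than $x$.
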